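\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.45cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Kol}{Kol}
\DeclareMathOperator{\Wass}{Wass}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{\bfseries Sharp rates and all limit laws for $\lambda$-geodesic\\ Poisson hyperplanes in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
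\maketitle

\begin{abstract}\noindent
The total surface area of a Poisson process of $\lambda$-geodesic hyperplanes in a $d$-dimensional hyperbolic ball of radius $R$ is considered, with all three parameters free to vary. For $d=2,3$ the exact order of the Kolmogorov and Wasserstein distances to the Gaussian law is determined uniformly in $\lambda\in[0,1]$. For $d=3$ and fixed $\lambda<1$ it is $R^{-3/2}$. For $d\geq4$ the exact order of the Kolmogorov distance to the non-Gaussian limit is found uniformly in $\lambda<1$. For horospheres the exact order is obtained uniformly in $d$ and $R$, which answers a question of Kabluchko, Rosen and Th\"ale. Finally, all limit laws as $d+R\to\infty$ are classified. They include stable laws of every index in $(0,2)$ and convolutions of stable and Gaussian laws.

\smallskip\noindent\textbf{Keywords.} Berry--Esseen bound, high dimensions, horospheres, hyperbolic stochastic geometry, $\lambda$-geodesic hyperplanes, stable law.

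\smallskip\noindent\textbf{MSC.} Primary 60D05, 60F05; Secondary 52A55, 60E07.
\end{abstract}

\section{Introduction and motivation}

Limit theorems in stochastic geometry can change drastically when Euclidean space is replaced by the hyperbolic space $\HH^d$. Herold, Hug and Th\"ale \cite{HHT} showed that the total surface area of Poisson hyperplanes in a ball of growing radius $R$ is asymptotically Gaussian for $d\le3$, but not for $d\geq4$. Kabluchko, Rosen and Th\"ale \cite{KRT} extended the model to $\lambda$-geodesic hyperplanes, which interpolate between totally geodesic hyperplanes ($\lambda=0$) and horospheres ($\lambda=1$). For fixed $\lambda<1$ and large $R$, their main theorem gives Berry--Esseen bounds of order
\begin{equation}\label{eq:old}
(1-\lambda)^{-1}e^{-R/2}\quad(d=2),\qquad (1-\lambda)^{-1/2}R^{-1}\quad(d=3),
\end{equation}
and, for $d\geq4$, convergence without a rate to an infinitely divisible variable $Z_{d,\lambda}$. For $\lambda=1$ they found a Gaussian limit of variance $1/2$.

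In \cite{KRT2} the same authors bounded the rate for horospheres by $O(R^{-1/2})$. They also allowed $d$ to grow, provided that $R\to\infty$, and asked for the sharp condition on $R$. Totally geodesic flats of any dimension and their intersections are treated in \cite{BeHT,BH}. For $\lambda=0$ and $d\geq4$, B\"uhler and Hug \cite{BH} bound the Kolmogorov distance to the limit by $O(e^{-2(d-3)R/(2d+3)})$, with an extra factor $R$ if $d=4$. The iterated limit, first $R\to\infty$ and then $d\to\infty$, is studied for totally geodesic flats in \cite{BuHT}.

This paper has two aims. The first is to replace these bounds for the surface area by matching upper and lower bounds that hold uniformly in $\lambda$. The second is to find the limit law along an arbitrary sequence of parameters with $d+R\to\infty$. This reveals regimes that cannot be seen for fixed $d$ and $\lambda$. For $d\le 3$, every limiting variance in $[1/2,1]$ occurs. For $d\geq4$, the passage from $Z_{d,\lambda}$ to the Gaussian law leads through a stable law and its Gaussian convolutions. As $d\to\infty$, stable laws appear even in a ball of fixed radius.

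The proofs rest on an explicit formula for the L\'evy measure of the surface area and on a two-sided normal approximation bound for Poisson sums. The idea of reversing the Berry--Esseen inequality in terms of truncated moments is taken from Hall \cite{Hall} and Hall and Barbour \cite{HB}; we prove the version we need. Separating small from large sections goes back to \cite{KRT,KRT2}, and Esseen's smoothing inequality was applied to the non-Gaussian limit in \cite{BH}.

Section \ref{sec:results} contains the results, Section \ref{sec:background} the tools and Section \ref{sec:proofs} the proofs. Section \ref{sec:REM} comments on the Random Energy Model.

\paragraph{Notation and terminology.} Throughout, $n=d-1$ and $\mu=\sqrt{1-\lambda^2}$. The Euclidean unit ball in $\RR^n$ has volume $\kappa_n$ and surface area $\omega_n=n\kappa_n$. We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if $A\lesssim B\lesssim A$. Unless stated otherwise, \emph{constants depend only on $d$}. In Sections \ref{sec:horo} and \ref{sec:high} they do not depend on $d$. The symbol $N_v$ denotes a centred Gaussian variable of variance $v\geq0$, and $N=N_1$. For $\star\in\{\Kol,\Wass\}$, $d_\star$ is the Kolmogorov or the $1$-Wasserstein distance. For $0<\alpha<2$, $\Sigma_\alpha$ is a stable variable, independent of $N_v$, with L\'evy measure $\alpha y^{-\alpha-1}\dint y$ on $(0,\infty)$. It is centred if $\alpha>1$.

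\section{Models and results}\label{sec:results}

A $\lambda$-geodesic hyperplane is a complete totally umbilic hypersurface of $\HH^d$ with normal curvature $\lambda\in[0,1]$. Let $\eta_\lambda$ be the isometry-invariant Poisson process of such hypersurfaces, normalized as in \cite{KRT}. The signed distances to a fixed origin form a Poisson process on $\RR$ with density $w^n$, where
\[
w(s)=\cosh s+\lambda\sinh s .
\]
Here $s<0$ if the origin is on the convex side, which is the opposite sign to that in \cite{KRT}. With $B_R^d$ the ball of radius $R$ about the origin and $\mathcal H^{d-1}$ the Hausdorff measure, put
\[
S=\sum_{H\in\eta_\lambda}\mathcal H^{d-1}(H\cap B_R^d),\qquad W=\frac{S-\EE S}{\sqrt{\Var S}},\qquad \cD=\inf_{c\in\RR,\,b>0}d_{\Kol}\Big(\frac{S-c}{b},N\Big).
\]
Thus $\cD\to0$ means that $S$ is asymptotically Gaussian under some normalization.

\subsection{The case $d\le 3$}

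Set $\vartheta=1-\lambda+e^{-2R}$ and
\[
L=\log(4/\vartheta),\quad \xi=(\vartheta Le^R)^{-1/2}\quad\text{if }d=2;\qquad L=R,\quad \xi=(\vartheta R)^{-1/2}\quad\text{if }d=3.
\]

\begin{theorem}\label{thm:low}
Let $d\in\{2,3\}$ and $\star\in\{\Kol,\Wass\}$.
\begin{itemize}
\item[(i)] For all $\lambda\in[0,1]$ and $R\geq1$,
\[
d_\star(W,N)\asymp\frac{\log(1+\xi)}{L},\qquad \cD\asymp\frac{\min\{1,\xi\}}{L}.
\]
\item[(ii)] If $R\to\infty$ and $-R^{-1}\log(1-\lambda)\to\beta\in[0,\infty]$, then $W\xrightarrow{D}N_v$, where
\[
v=\begin{cases}\max\{1/2,\min\{1,1/\beta\}\}&:d=2,\\ \max\{1/2,1-\beta/2\}&:d=3.\end{cases}
\]
\end{itemize}
\end{theorem}

For $d=3$, fixed $\lambda<1$ and large $R$, the exact order is thus $(1-\lambda)^{-1/2}R^{-3/2}$. For $d=2$ the factor $(1-\lambda)^{-1}$ in \eqref{eq:old} becomes $(1-\lambda)^{-1/2}\log^{-3/2}(4/(1-\lambda))$.

\subsection{The case $d\geq4$}

Define
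\[
\alpha=\frac{d-1}{d-2},\qquad \eps=\frac1{\mu^2\sinh R},\qquad \Theta=R\eps^{d-3},\qquad a=\frac{\omega_n\,\mu^{n-2}e^{(n-1)R}}{(n-1)2^{n-1}},
\]
with $\eps=\Theta=\infty$ if $\lambda=1$. The parameter $\Theta$ governs the transition to horospheres.

\begin{theorem}\label{thm:cross}
Fix $d\geq4$.
\begin{itemize}
\item[(i)] For all $\lambda\in[0,1]$ and $R\geq1$ one has $\cD\asymp R^{-1}+(1+\Theta)^{-\alpha/2}$.
\item[(ii)] If $R\to\infty$, $\lambda\to1$ and $\Theta\to\theta\in[0,\infty)$, then
\[
\frac{S-\EE S}{a}\xrightarrow{D}(2/n)^{1/\alpha}\,\Sigma_\alpha+N_v,\qquad v=2^n\theta/\alpha^2 .
\]
\end{itemize}
\end{theorem}

For $\lambda<1$, the limit variable $Z_{d,\lambda}$ of \cite{KRT} is the compensated sum of $\cosh^{1-n}(s)$ over a Poisson process on $[0,\infty)$ with density $2\mu^n\cosh^n(s)$. The rate of convergence to it involves two exceptional curvatures. Let $\lambda_5=\sqrt{2/5}$, and let $\lambda_4$ be the zero in $(0,1)$, shown below to exist and be unique, of
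\begin{equation}\label{eq:c}
c_4(\lambda)=\int_0^\infty\Big(\frac{\rho\,(\rho q-\arsinh\rho)^2}{2q}\big[(q-\lambda)^{-4}+(q+\lambda)^{-4}\big]-1\Big)\dint\rho,\qquad q=\sqrt{1+\rho^2}.
\end{equation}

\begin{theorem}\label{thm:rate}
Let $d\geq4$ and $\ell=\log(e/\mu^2)$. For all $\lambda\in[0,1)$ and $R\geq1$,
\[
d_{\Kol}\Big(\frac{S-\EE S}{e^{(d-2)R}},\frac{\omega_{d-1}Z_{d,\lambda}}{(d-2)2^{d-2}\mu}\Big)\asymp\min\{1,\delta\},\qquad
\delta=\begin{cases}|\lambda-\lambda_4|\,\ell\eps+R\eps^2&:d=4,\\ |\lambda-\lambda_5|\,R\eps^2+\eps^2&:d=5,\\ R\eps^{d-3}+\eps^2&:d\geq6.\end{cases}
\]
\end{theorem}

For fixed $\lambda$ the three rates are $e^{-R}$, $Re^{-2R}$ and $e^{-2R}$. The exceptions are $(d,\lambda)=(4,\lambda_4)$, with rate $Re^{-2R}$, and $(5,\lambda_5)$, with rate $e^{-2R}$.

\subsection{The case of growing dimension}

\begin{theorem}\label{thm:horo}
Let $\lambda=1$ and $J=2\arsinh(d^{-1/2}\sinh(R/2))$. For all $d\geq2$, $R>0$ and $\star\in\{\Kol,\Wass\}$,
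\[
d_\star(W,N_{1/2})\asymp\min\Big\{1,\frac{1+|\log J|}{d\,J}\Big\}
\]
with absolute constants. If $d\to\infty$ and $R\sqrt d/\log d\to c\in[0,\infty]$, then $W\xrightarrow{D}N_v$ with $v=\PP(N>\sqrt2/c)$.
\end{theorem}

In fixed dimension the exact rate is therefore $(\log R)/R$. As $d\to\infty$, convergence to $N_{1/2}$ holds if and only if $R\sqrt d/\log d\to\infty$, and in particular for fixed $R$. This solves the problem in \cite[Remark 2(iv)]{KRT2}.

For general $\lambda$, define $s_0>0$ by $\int_0^{s_0}w(s)^n\dint s=1$ and put
\[
h=\cosh R-1,\qquad p=\frac{s_0}{\lambda+s_0},\qquad \alpha_d=\Big(1+\frac1{1+\mu^2h}\Big)\frac{h}{h+p}.
\]

\begin{theorem}\label{thm:high}
Let $d\to\infty$, let $\lambda\in[0,1]$ and $R>0$ vary arbitrarily, and suppose that $\alpha_d\to\alpha\in[0,2]$.
\begin{itemize}
\item[(i)] If $\alpha=0$, no affine normalization of $S$ has a non-degenerate limit law.
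\item[(ii)] If $\alpha=2$, then $\cD\to0$.
\item[(iii)] Let $0<\alpha<2$. For large $d$ there is $b>0$ such that the expected number of sections of area larger than $b$ equals one. Suppose that $\kappa_n^2(2h)^n(R-1)_+/b^2\to\theta\in[0,\infty]$. If $\theta=\infty$, then $\cD\to0$. Otherwise, for suitable centring constants $m_d$,
\[
(S-m_d)/b\xrightarrow{D}\Sigma_\alpha+N_\theta .
\]
The hypothesis holds with $\theta=0$ whenever $\log(1+R)=o(d)$.
\end{itemize}
\end{theorem}

\begin{example}
Fix $R$ and $\lambda<1$, and let $d\to\infty$. The limit is stable, with index $\tanh^2R$ if $\lambda=0$ and index $1+(\lambda^2+\mu^2\cosh R)^{-1}$ if $\lambda>0$. For $\lambda=1$ one has $s_0=(\log d)/n$, so $dR^2/\log d\to c\in(0,\infty)$ gives a stable limit of index $2c/(c+2)$.
\end{example}

\begin{remark}
Every sequence of parameters with $d+R\to\infty$ has a subsequence covered by one of these theorems. By convergence of types, every non-degenerate limit law is therefore an affine image of $N$, $Z_{d,\lambda}$ or $\Sigma_\alpha+N_\theta$. We do not obtain rates for the convergence to $\Sigma_\alpha+N_\theta$.
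\end{remark}

\section{Background material}\label{sec:background}

\subsection{The L\'evy measure of the surface area}

By \cite[Proposition 4.1]{KRT}, a $\lambda$-geodesic hyperplane at signed distance $s$ meets $B_R^d$ in a set of area
\begin{equation}\label{eq:f}
f(s)=\Phi(x(s)),\qquad x(s)=\frac{(\cosh R-\cosh s)_+}{w(s)},\qquad \Phi(x)=\omega_n\int_0^x(2y+\mu^2y^2)^{n/2-1}\dint y .
\end{equation}
Indeed, the formula there is $\kappa_n(2x)^{n/2}$ for $\lambda=1$. For $\lambda<1$ it is $\omega_n\mu^{-n}\int\sinh^{n-1}u\dint u$, taken over $u\geq0$ with $\cosh u\le1+\mu^2x$, and we substitute $\cosh u=1+\mu^2y$. So $S$ is compound Poisson. Its L\'evy measure $\nu$ is the image of $w^n\dint s$ on $(-R,R)$ under $f$. We refer to the section areas as jumps.

\begin{proposition}\label{prop:levy}
For $0<r<\sinh R$ put $q=\sqrt{1+\mu^2r^2}$ and $P=\sqrt{\sinh^2R-r^2}$. Then $\nu$ is the image of $m(r)\dint r$ under $F$, where
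\[
F(r)=\omega_n\int_0^r\frac{u^{n-1}\dint u}{\sqrt{1+\mu^2u^2}},\qquad m(r)=\frac{(q\cosh R+\lambda P)^d+(q\cosh R-\lambda P)^d}{(1+r^2)^d}\cdot\frac{r}{qP}.
\]
\end{proposition}

\begin{proof}
Put $r^2=2x+\mu^2x^2$. Then $q=1+\mu^2x$, $r\dint r=q\dint x$ and $\Phi(x)=F(r)$. The equation $x(s)=x$ reads $(1+x)\cosh s+\lambda x\sinh s=\cosh R$. Its left-hand side is a translate of $\sqrt{1+r^2}\cosh s$. Hence there is no solution for $r>\sinh R$, and there are two for $r<\sinh R$. At these the derivative $(1+x)\sinh s+\lambda x\cosh s$ equals $\pm P$. It follows that $|x'(s)|=P/w(s)$ and $q\cosh R\pm\lambda P=(1+r^2)w(s)$. Each solution thus contributes $w^n|\mathrm ds|=w^d\,r\dint r/(qP)$.
\end{proof}

For $R\geq1$ we deduce, with $K=(1-r^2/\sinh^2R)^{-1/2}$, that
\begin{equation}\label{eq:order}
m(r)\asymp e^{nR}q^n\,r(1+r^2)^{-d}K,\qquad\text{and}\qquad F(r)\asymp r^n/q\quad\text{if }n\geq2 .
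\end{equation}
The factor $K\geq1$ is bounded on the lower half of $(0,\sinh R)$ and has bounded average on the upper half. In order estimates we integrate it only against functions of constant order on the upper half, and then omit it.

For $d\geq4$, $\lambda<1$ and $R\geq1$ we also need a rescaled form. Put $\rho=\mu r$ and $M=\mu\sinh R=1/(\mu\eps)$, so that $q=\sqrt{1+\rho^2}$ and $K=(1-\rho^2/M^2)^{-1/2}$. On $(0,M)$ define
\begin{gather*}
y=(\eps\rho)^{n-1},\qquad \pi(\mathrm d\rho)=2\eps^{-n}\rho^{-d}K\dint\rho,\qquad \lambda'=\lambda K^{-1}\tanh R,\\
A=(1-e^{-2R})^{n-1}\frac{n-1}{\rho^{n-1}}\int_0^\rho\frac{u^{n-1}\dint u}{\sqrt{1+u^2}},\qquad B=\coth^d(R)\,\frac{(q+\lambda')^d+(q-\lambda')^d}{2q(\mu^2+\rho^2)^d}\,\rho^{d+1}.
\end{gather*}
Finally, let $\psi(y)=e^{\ii ty}-1-\ii ty$, and let $E(\rho)=\rho^{-2}$ if $n\geq4$ and $E(\rho)=\rho^{-2}\log(e\rho)$ if $n=3$.

\begin{lemma}\label{lem:scaled}
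The variables $X=(S-\EE S)/a$ and $X_\infty=\mu^{1-n}Z_{d,\lambda}$ have characteristic functions $e^\Psi$ and $e^{\Psi_\infty}$, where
\[
\Psi(t)=\int\psi(Ay)B\dint\pi,\qquad \Psi_\infty(t)=\int\psi(y)\dint\pi .
\]
If $\eps\le1/2$, then
\begin{equation}\label{eq:inner}
\int_{\rho\le1}(Ay)^2B\dint\pi\asymp\ell\eps^{n-2},\qquad \int_{\rho\le1}\big((Ay)^3B+y^3\big)\dint\pi\lesssim\eps^{2n-3},
\end{equation}
and for $1\le\rho<M$ one has $A\asymp B\asymp1$, $1-A\asymp E(\rho)$ and
\begin{equation}\label{eq:outer}
\begin{aligned}
B&=1+B_1\rho^{-2}+O(\rho^{-4}+M^{-2}),& B_1&=\tfrac n2-d\mu^2+\tbinom d2\lambda^2,\\
A&=1-A_1\rho^{-2}+O(\rho^{-3}+M^{-2}),& A_1&=\tfrac{n-1}{2(n-3)}\qquad(n\geq4).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Substitution gives $F/a=Ay$ and $m\dint r=B\dint\pi$. For $X_\infty$, substitute $\rho=M/\cosh s$. For $\rho\le1$ we have $A\asymp\rho$ and $B\asymp\rho^{d+1}(\mu^2+\rho^2)^{-d}$, which yields \eqref{eq:inner}. For $\rho\geq1$, expand in powers of $\rho^{-2}$, using $e^{-2R}\lesssim M^{-2}$ and $(\lambda'/q)^2=(\lambda/q)^2+O(M^{-2})$. For $A$, use also that $1-u/\sqrt{1+u^2}$ has order $\min\{1,u^{-2}\}$ and equals $1/(2u^2)+O(u^{-4})$.
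\end{proof}

\subsection{Normal approximation of Poisson sums}

We use three classical facts.
\begin{itemize}
\item[(F1)] A standardized compound Poisson variable with L\'evy measure $\nu$ on $(0,\infty)$ is within $C\int y^3\dint\nu/(\int y^2\dint\nu)^{3/2}$ of $N$ in both distances, with $C$ absolute. This is the Berry--Esseen theorem \cite[Chapter 3]{CGS}, applied to a decomposition into $k\to\infty$ i.i.d.\ summands.
\item[(F2)] If two laws have characteristic functions $\varphi_1,\varphi_2$ and the second has a density bounded by $C_0$, then for every $U>0$ their Kolmogorov distance is $O(\int_{-U}^U|\varphi_1-\varphi_2||t|^{-1}\dint t+C_0/U)$ \cite[Section XVI.3]{Feller}.
\item[(F3)] Compound Poisson laws with L\'evy measures $\nu_j$ on $(0,\infty)$ converge after suitable shifts if and only if two conditions hold: the tails of $\nu_j$ converge, at continuity points, to those of a L\'evy measure $\nu_\infty$, and $\lim_{z\downarrow0}\limsup_j|\int_{y\le z}y^2\dint\nu_j-v|=0$ for some $v\geq0$. The limit has L\'evy measure $\nu_\infty$ and Gaussian variance $v$ \cite[Theorem 8.7]{Sato}.
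\end{itemize}

Let $\sigma^2=\Var S$. Let $Y$ have the law of $y/\sigma$ under the probability measure $\sigma^{-2}y^2\nu(\mathrm dy)$, and put $V_k(b)=\int\min\{(y/b)^k,1\}\dint\nu$.

\begin{lemma}\label{lem:BE}
\begin{itemize}
\item[(a)] For $v\in\{1/2,1\}$ one has $d_\star(W,N_v)\asymp\EE\min\{Y,1/Y\}+|\PP(Y\le1)-v|$, with absolute constants.
\item[(b)] If $1/C_0\le V_2(b)\le C_0$, then $\cD\asymp V_3(b)$, with constants depending only on $C_0$.
\item[(c)] If $\EE\min\{Y,1/Y\}\to0$ and $\PP(Y\le1)\to v\in[0,1]$, then $W\xrightarrow{D}N_v$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (c) follows from $\log\EE e^{\ii tW}=\EE[\psi(Y)/Y^2]$.

\emph{Upper bounds.} We may assume that the right-hand sides are small. In (a), apply (F1) to the jumps $\le\sigma$. After division by $\sigma$, their sum has variance $\PP(Y\le1)\geq1/4$ and third cumulant $\EE[Y;Y\le1]$. The remaining centred part of $W$ is independent and has first absolute moment at most $2\EE[1/Y;Y>1]$. Since $N_v$ has a bounded density, this proves the bound for both distances. In (b), a jump larger than $b$ occurs with probability at most $V_3(b)$. The other jumps have total variance at least $b^2(V_2(b)-V_3(b))\gtrsim b^2$, and (F1) applies.

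\emph{Lower bounds.} Let $S'=(S-c)/b'$ have L\'evy measure $\nu'$ and characteristic function $\varphi$, and suppose that $\eta=d_\star(S',N_v)$ is small. Write
\[
\Lambda(t):=\log\varphi(t)+\frac{vt^2}2=\ii tm'+\frac{vt^2}2+\int\big(e^{\ii ty}-1-\ii ty\mathbf 1_{\{y\le1\}}\big)\dint\nu',\qquad v'=\int_{y\le1}y^2\dint\nu'.
\]
We claim that
\begin{equation}\label{eq:reverse}
V_3(b')+|m'|+|v'-v|\lesssim\eta .
\end{equation}
On $[-1,1]$ we have $|\varphi(t)-e^{-vt^2/2}|\lesssim\sqrt\eta$. For the Kolmogorov distance this follows by integrating by parts over $[-\eta^{-1/2},\eta^{-1/2}]$. As $\Lambda$ is continuous and $\Lambda(0)=0$, it follows that $\Lambda(t)=e^{vt^2/2}(\varphi(t)-e^{-vt^2/2})+O(\eta)$ on $[-1,1]$. If $\chi$ is smooth and supported in $[-1,1]$, the Fourier transform of $e^{vt^2/2}\chi$ is Lipschitz and of bounded variation. Hence $\int\Lambda\chi\dint t=O_\chi(\eta)$.

Let $g$ be the characteristic function of a fixed smooth even density supported in $[-1/2,1/2]$, and put $H(y)=(1-g(y))^2+y^3g(y)^2$. Then $H(y)-1=\int e^{\ii ty}\chi(t)\dint t$ for such a $\chi$. Moreover $H(0)=H'(0)=H''(0)=0$, and $H(y)\gtrsim\min\{y^3,1\}$ for $y>0$. Therefore
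\[
V_3(b')\lesssim\int H\dint\nu'=\int\Lambda\chi\dint t\lesssim\eta .
\]
Now $\Lambda(t)=\ii tm'+(v-v')t^2/2+O(V_3(b'))$ on $[-1,1]$. Testing against an odd and an even $\chi$ completes the proof of \eqref{eq:reverse}.

For $S'=W$ we have $m'=-\EE[1/Y;Y>1]$, $v'=\PP(Y\le1)$ and $V_3(\sigma)\geq\EE[Y;Y\le1]$. This gives (a), whose right-hand side is always at most $2$.

In (b), since $V_3\le V_2$, we may assume that $\cD$ is small in terms of $C_0$. As $S$ has an atom, $\cD>0$. Choose $S'$ with $d_{\Kol}(S',N)\le2\cD$ and set $\tau=2\sqrt{C_0}$. If $b'>\tau b$, then \eqref{eq:reverse} would give $V_2(b)\geq V_2(b'/\tau)\geq\tau^2(v'-\tau V_3(b'))>C_0$. So $b'\le\tau b$, and $V_3(b)\le\tau^3V_3(b')\lesssim\cD$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:low}}

Let $\mathbf r$ have density $F^2m/\sigma^2$, so that $Y=F(\mathbf r)/\sigma$. Put $r_1=\min\{1/\mu,\sinh R\}\asymp\vartheta^{-1/2}$ if $d=2$, and $r_1=\sinh R$ if $d=3$. Then $\log(er_1)\asymp L$. Note that $F(r)=2\mu^{-1}\arsinh(\mu r)$ if $d=2$, read as $2r$ if $\mu=0$. By \eqref{eq:order}, omitting $K$,
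\[
F^2m\asymp e^{nR}\min\{r^{2n+1},1/r\}\quad\text{and}\quad rF'/F\asymp1\qquad\text{on }(0,r_1).
\]
If $d=2$ and $r>r_1$, then $F\asymp r_1\log(er/r_1)$ and $F^2m\asymp e^Rr_1r^{-2}\log^2(er/r_1)$. In both dimensions it follows that $\sigma^2\asymp Le^{nR}$ and $y_1:=F(r_1)/\sigma\asymp\xi$. Also $y_0:=F(1/2)/\sigma\lesssim1$, and $y_1/y_0$ is bounded away from $1$.

Let $\phi(y)$ be one of $\min\{y,1\}$, $\min\{y,y^{-1}\}$ and $\min\{y,y^{-2}\}$. The range $1/2\le\mathbf r\le r_1$ contributes an amount of order $L^{-1}\int_{y_0}^{y_1}\phi(y)\dint y/y$ to $\EE\phi(Y)$. The other ranges contribute $O(\min\{1,\xi\}/L)$. Hence
\[
\EE\min\{Y,1\}\asymp\frac{\log(1+\xi)}L,\qquad \EE\min\{Y,Y^{-1}\}\asymp\EE\min\{Y,Y^{-2}\}\asymp\frac{\min\{1,\xi\}}L .
\]
For $v=1$ the right-hand side in Lemma \ref{lem:BE}(a) has order $\EE\min\{Y,1\}$. Further, $V_3(\sigma)=\EE\min\{Y,Y^{-2}\}$. We also have $V_2(\sigma)=\EE\min\{1,Y^{-2}\}\asymp1$, because $Y\lesssim1$ on the event $\{\mathbf r\le e^{R/2}\}$, whose probability is $\gtrsim1$. Lemma \ref{lem:BE} now proves (i).

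Part (i) implies (ii) for $\beta=0$. If $\beta>0$, then $\lambda\to1$ and $L\to\infty$, so $\EE\min\{Y,1/Y\}\to0$. For $r\to\infty$ with $r/r_1\to0$, Proposition \ref{prop:levy} gives
\[
rF^2m\sim8e^R\quad(d=2),\qquad rF^2m\sim2\kappa_2^2\,e^{2R}\,\frac{q^2+3}{(q+1)^2}\quad(d=3).
\]
The last fraction tends to $1$ both as $\mu r\to0$ and as $\mu r\to\infty$. Consequently $R^{-1}\log\mathbf r$ is asymptotically uniform on $[0,\min\{1,\beta/2\}]$ if $d=2$, and on $[0,1]$ if $d=3$. For $\mathbf r\le r_1$, the condition $Y\le1$ means $R^{-1}\log\mathbf r\le1/2+o(1)$ if $d=2$. If $d=3$, then $F\asymp\min\{r^2,r/\mu\}$, and it means $R^{-1}\log\mathbf r\le\max\{1/2,1-\beta/2\}+o(1)$. So $\PP(Y\le1)\to v$, and Lemma \ref{lem:BE}(c) applies.\qed

\subsection{Proof of Theorem \ref{thm:cross}}

(i) For $1\le r\le\sinh R$, \eqref{eq:order} gives
\[
\int_{r/2}^rm(u)\dint u\asymp e^{nR}(r^{-2n}+\mu^nr^{-n})\asymp e^{nR}F(r)^{-2}+(a/F(r))^\alpha .
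\]
In both sums the first term dominates for $\mu r\le1$ and the second for $\mu r\geq1$. Moreover $2^{n-1}\le F(r)/F(r/2)\le2^n$. The range $r\le1$ has mass $O(e^{nR})$ and bounded jumps.

Take $b^2=Re^{nR}+a^2$. Then $\log b\asymp R$ and $b\lesssim e^{(n-1)R}\lesssim F(\sinh R)$. Summing over dyadic intervals and using $\alpha<2$, we obtain
\[
V_2(b)\asymp Re^{nR}b^{-2}+(a/b)^\alpha\asymp1,\qquad V_3(b)\asymp e^{nR}b^{-2}+(a/b)^\alpha .
\]
Since $a^2\asymp Re^{nR}/\Theta$, Lemma \ref{lem:BE}(b) gives the claim.

(ii) Here $\eps\to0$ and $\eps M\to\infty$. Put $u=\eps\rho$ in Lemma \ref{lem:scaled}. For fixed $u$, each of $A,B,K$ tends to $1$. The range $\rho>M/2$ contributes $o(1)$ to $\Psi(t)$. By dominated convergence, the contribution of $\rho\geq1$ tends to $2\int_0^\infty\psi(u^{n-1})u^{-d}\dint u$. This is the exponent of $(2/n)^{1/\alpha}\Sigma_\alpha$. The same argument shows that
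\begin{equation}\label{eq:Xinf}
X_\infty\xrightarrow{D}(2/n)^{1/\alpha}\Sigma_\alpha\qquad\text{as }\lambda\to1 .
\end{equation}
By \eqref{eq:inner}, the range $\rho\le1$ contributes $-\frac{t^2}2\int_{\rho\le1}(Ay)^2B\dint\pi+o(1)$. For $\rho\to0$ with $\rho/\mu\to\infty$ we have $A\sim\rho/\alpha$ and $B\sim2^n\rho^{-n}$. Hence
\[
\int_{\rho\le1}(Ay)^2B\dint\pi\sim2^{n+1}\alpha^{-2}\eps^{n-2}\log(1/\mu).
\]
This tends to $2^n\theta/\alpha^2$, because $2\log(1/\mu)=R-\log(1/\eps)+O(1)$.\qed

\subsection{Proof of Theorem \ref{thm:rate}}

The distance in question is $d_{\Kol}(X,X_\infty)$. Put $\Gamma=\Psi-\Psi_\infty$. In Steps 1--3 we assume $\eps\le1/2$. Otherwise $\delta\gtrsim1$ and the upper bound is trivial.

\paragraph{Step 1: comparison of the exponents.} Let $\delta_0=E(1/\eps)$ and
\[
\gamma=\int_{y\le1}y^2(A^2B-1)\dint\pi=2\eps^{n-2}\int_0^{1/\eps}\rho^{n-3}(A^2B-1)K\dint\rho .
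\]
The function $\psi_3(y)=\psi(y)+t^2y^2/2$ satisfies $|\psi_3|+|y\psi_3'|\lesssim|t|^3y^3$, while $|\psi|+|y\psi'|\lesssim|t|y$. Using the first bound for $y\le1$ and the second for $y>1$, Lemma \ref{lem:scaled} gives
\begin{equation}\label{eq:Gamma}
\Big|\Gamma(t)+\frac{\gamma t^2}2\Big|\lesssim(|t|+|t|^3)\Big(\eps^{2n-3}+\int_{\rho\geq1}E(\rho)\min\{y^3,y\}\dint\pi\Big)\lesssim(|t|+|t|^3)\,\delta_0 .
\end{equation}
We claim that
\begin{equation}\label{eq:delta}
|\gamma|+\delta_0\asymp\delta .
\end{equation}
Note that $\ell+\log(1/\eps)=R+O(1)$. Write the first integral in \eqref{eq:inner} as $\ell'\eps^{n-2}$, with $\ell'\asymp\ell$.

If $n\geq5$, then $\gamma=\ell'\eps^{n-2}+O(\eps^2)$, which gives \eqref{eq:delta}.

If $n=4$, then $B_1-2A_1=15\lambda^2-6$, and \eqref{eq:outer} yields
\[
\gamma=\eps^2\big(\ell'+2(15\lambda^2-6)\log(1/\eps)+O(1)\big).
\]
For $\lambda\le0.9$ we have $\ell\asymp1$, and for $\lambda>0.9$ both main terms are positive. Again \eqref{eq:delta} follows.

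If $n=3$, let $A_\infty,B_\infty$ denote $A,B$ with $R=M=\infty$. As $\mu^2+\rho^2=q^2-\lambda^2$, the integrand in \eqref{eq:c} is $A_\infty^2B_\infty-1$, and it is $O(E(\rho))$ for $\rho\geq1$. On $(0,M)$ we have $A^2B=A_\infty^2B_\infty(1+O(M^{-2}))$ and $K-1\le K\rho^2/M^2$. Since $M^{-2}\ell\lesssim\eps^2$, it follows that $\gamma=2\eps c_4(\lambda)+O(\delta_0)$.

Now $c_4(0)<0$, since $A_\infty,B_\infty<1$ for $\lambda=0$. Differentiation under the integral gives $c_4'>0$ on $(0,1)$. As in \eqref{eq:inner}, $c_4(\lambda)\asymp\ell$ for $\lambda$ near $1$. So $c_4$ has a unique zero $\lambda_4$, and $|c_4(\lambda)|\asymp|\lambda-\lambda_4|\ell$. This proves \eqref{eq:delta}.

\paragraph{Step 2: the upper bound.} Let $2\le|t|\le\eps^{1-n}$. The set $\{1\le|t|y\le2\}$ lies in $\{\rho\geq1\}$ and has $\pi$-measure $\gtrsim|t|^\alpha$. Hence the real parts of $\Psi(t)$ and $\Psi_\infty(t)$ are at most $-c|t|^\alpha$. For $\Psi_\infty$ this holds for all $|t|\geq2$, so $X_\infty$ has a density bounded uniformly in $\lambda$. By Step 1,
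\[
|e^{\Psi(t)}-e^{\Psi_\infty(t)}|\lesssim\delta\,(|t|+|t|^3)e^{-c|t|^\alpha}\qquad\text{for }|t|\le\eps^{1-n}.
\]
So (F2) gives $d_{\Kol}(X,X_\infty)\lesssim\delta+\eps^{n-1}\lesssim\delta$.

\paragraph{Step 3: the lower bound for small $\delta$.} Suppose that $\delta\to0$ and $d_{\Kol}(X,X_\infty)=o(\delta)$ along a sequence. We pass to subsequences freely, so we may assume $\lambda\to\lambda_*$. Then $e^{\Psi_\infty}$ converges locally uniformly to a function without zeros; for $\lambda_*=1$ this is \eqref{eq:Xinf}. For every smooth $\chi$ of compact support,
\[
\int e^{\Psi_\infty}\Gamma\chi\dint t=\int(e^\Psi-e^{\Psi_\infty})\chi\dint t+O(\delta^2)=o(\delta).
\]
As $\Gamma/\delta$ is locally bounded, we get a contradiction once we show that it converges pointwise to a continuous function that is not identically zero.

Let $\lambda_*<1$, and allow constants to depend on $\lambda_*$. Then $y$ is bounded, and
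\[
\Gamma(t)=\sum_{k\geq2}\gamma_k\frac{(\ii t)^k}{k!},\qquad \gamma_k=\int y^k(A^kB-1)\dint\pi .
\]
As in Step 1, $\gamma_2=\gamma+O(\delta_0)$ and $|\gamma_k|\le C^k\delta_0$ for $k\geq3$. On $\{\rho\geq1\}$ we have $A\le1-cE$ and $B\le1+CE$. So $A^kB\le1-E/2$ there for a large fixed $k$, and \eqref{eq:inner} gives $-\gamma_k\gtrsim\delta_0$. Thus $|\gamma_2|+|\gamma_k|\gtrsim\delta$, and a subsequence of $\Gamma/\delta$ tends to a non-zero entire function.

Let $\lambda_*=1$. If $\delta_0=o(\delta)$, which always holds for $n\le4$, then \eqref{eq:Gamma} and \eqref{eq:delta} give a non-zero multiple of $t^2$ as a limit. Otherwise $n\geq5$, and we may assume $\delta\asymp\eps^2$. By \eqref{eq:inner}, the contribution of $\rho\le1$ to $\Gamma/\eps^2$ tends along a subsequence to a multiple of $t^2$. Since $M^{-2}=o(\eps^2)$, \eqref{eq:outer} and dominated convergence show that the contribution of $\rho\geq1$ tends to
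\[
2\int_0^\infty\big(B_1\psi(y)-A_1y\psi'(y)\big)u^{-n-3}\dint u=(n+2)\Big(n-\frac1{n-3}\Big)\int_0^\infty\psi(y)u^{-n-3}\dint u .
\]
Here $y=u^{n-1}$ and $B_1=n(n+2)/2$, and we integrated by parts. The real part is a non-zero multiple of $|t|^{(n+2)/(n-1)}$. The exponent is less than $2$, so no multiple of $t^2$ cancels it.

\paragraph{Step 4: the lower bound for $\delta\gtrsim1$.} Suppose that $d_{\Kol}(X,X_\infty)\to0$ while $\delta$ stays bounded away from zero. The law of $X_\infty$ is continuous and $\PP(S=0)\geq\exp(-2Re^{nR})$, so $R\to\infty$. The definition of $\delta$ then forces $\lambda\to1$ and $\liminf\Theta>0$. By Theorem \ref{thm:cross}, along a subsequence some normalization of $S$ has a limit with a non-zero Gaussian component. By \eqref{eq:Xinf}, $X$ has a stable limit. This contradicts convergence of types.\qed

\subsection{Proof of Theorem \ref{thm:horo}}\label{sec:horo}

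By \eqref{eq:f}, $f^2w^n$ is proportional to the even log-concave function
\[
g(s)=\Big(1-\frac{\sinh^2(s/2)}{\sinh^2(R/2)}\Big)_+^n .
\]
We have $g(0)=1$ and $g(J)=(1-1/d)^{d-1}\in[1/e,1/2]$. Hence $g\geq1/e$ on $[-J,J]$ and $g(s)\le2^{-|s|/J}$ outside, so $I:=\int g\asymp J$.

Let $\mathbf s$ have density $g/I$ and put $s_*=-(\log I)/n$. Then $Y^2=g(\mathbf s)e^{-n(\mathbf s-s_*)}$. Since $g\le1$, both $\EE[Y;\mathbf s>s_*]$ and $\EE[1/Y;\mathbf s<s_*]$ are at most $2/(nI)$. Also $Y\le1$ if $\mathbf s>s_*$. Therefore
\begin{equation}\label{eq:horo1}
\EE\min\{Y,1/Y\}+|\PP(Y\le1)-\PP(\mathbf s>s_*)|\lesssim\frac1{nJ},\qquad \Big|\PP(\mathbf s>s_*)-\frac12\Big|\asymp\min\Big\{1,\frac{|\log I|}{nJ}\Big\}.
\end{equation}
On $\{Y\le z\}$ the density of $\mathbf s$ is at most $z^2e^{ns}$. Thus, for $k\geq1$,
\begin{equation}\label{eq:horo2}
\PP(Y\le z)\lesssim2^{-k}+z^2kJe^{knJ}.
\end{equation}

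We apply Lemma \ref{lem:BE}(a). The upper bound follows from \eqref{eq:horo1}. So does the lower bound if both $|\log I|$ and $nJ$ exceed a large absolute constant $C$. If $nJ\le C$ and $J$ is small enough, then \eqref{eq:horo2} gives $\PP(Y\le1)\le1/4$, and the distance is $\gtrsim1$. In all other cases $J\asymp1$. Then $Y\asymp1$ for $0\le\mathbf s\le J/n$, so $\EE\min\{Y,1/Y\}\gtrsim1/n$, as required.

Now let $d\to\infty$. If $c=\infty$, then $dJ/\log d\to\infty$ and the bound tends to zero. If $0<c<\infty$, then $J\sim c(\log d)/d$, $s_*/J\to1/c$ and $g(Jx)\to e^{-x^2}$. By \eqref{eq:horo1} and dominated convergence, $\EE\min\{Y,1/Y\}\to0$ and $\PP(Y\le1)\to\PP(N>\sqrt2/c)$. If $c=0$, then $nJ=o(\log d)$, and \eqref{eq:horo2} shows that $Y\to\infty$ in probability. Lemma \ref{lem:BE}(c) completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:high}}\label{sec:high}

Write $T(y)=\nu((y,\infty))$ and $Q(s)=\int_0^sw^n$. Constants may depend on the given sequence. It suffices to prove each assertion along a subsequence of an arbitrary subsequence.

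\paragraph{Step 1: the intensity near $s_0$.} On $[0,\infty)$ the function $k=w'/w$ is non-decreasing and concave, with $\tanh s\le k(s)\le1$ and $k'\le1$. Since $w\geq\cosh$ there, $s_0\to0$, and so $k_0:=k(s_0)\sim\lambda+s_0$. From $1=Q(s_0)\le s_0e^{nk_0s_0}$ we get $nk_0s_0\to\infty$ and hence $nk_0^2\to\infty$.

Put $s_\tau=s_0+\tau/(nk_0)$. Locally uniformly in $\tau\in\RR$ we have $s_\tau\sim s_0$, $k(s_\tau)\sim k_0$ and $w(s_\tau)^n/w(s_0)^n\to e^\tau$. By concavity of $k$, the last ratio is at most $e^{\tau/2}$ whenever $0\le s_\tau\le s_0$. Dominated convergence gives
\begin{equation}\label{eq:Q}
w(s_0)^n\sim nk_0,\qquad Q(s_\tau)\to e^\tau,\qquad Q(s_0/2)\to0 .
\end{equation}

Let $\Delta=\artanh\lambda$, so that $w(s)=\cosh(s+\Delta)/\cosh\Delta$ if $\lambda<1$. Since $w(-s)\le1/\cosh s$ for $0\le s\le\Delta$, the interval $(-2\Delta,0)$ has mass at most $2\int_0^\infty\cosh^{-n}s\dint s\to0$. We reflect the range $s<-2\Delta$ about $-\Delta$. Up to a part of mass $o(1)$, $\nu$ is then the sum of the images of $w^n\dint s$ on $(0,\infty)$ under two non-increasing functions, namely $f$ and $f_*(s)=f(-2\Delta-s)\le f(s)$. For $\lambda=1$ set $f_*=0$.

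Next, \eqref{eq:f} gives
\[
\Phi(x)=\kappa_n(2x)^{n/2}G(\mu^2x/2),\qquad G(\zeta)=\frac n2\int_0^1\big(y(1+\zeta y)\big)^{n/2-1}\dint y .
\]
We have $\zeta G'/G=(\frac n2-1)\EE\frac{\zeta U}{1+\zeta U}$, where $U$ has density proportional to the last integrand. This $U$ stochastically dominates the Beta$(n/2,1)$ law, so $\EE U\geq n/(n+2)$. Hence, uniformly in $\zeta$ and $x$,
\begin{equation}\label{eq:elast}
\frac{\zeta G'(\zeta)}{G(\zeta)}\sim\frac n2\,\frac{\zeta}{1+\zeta},\qquad \frac n2\le\frac{x\Phi'(x)}{\Phi(x)}\sim n\,\frac{1+\mu^2x}{2+\mu^2x}.
\end{equation}

\paragraph{Step 2: the case $\alpha=0$.} Here $h/p\to0$. By \eqref{eq:elast}, $-(\log f)'\geq ns/(2h)$ wherever $f>0$, and the same holds for $f_*$. For $s\geq s_0/2$ and large $d$, concavity gives $s/k(s)\gtrsim p$ and $nk(s)\geq1$. Since $w^n\le1+nkQ$, we get
\[
(\log(1+Q))'\le nk=o(1)\cdot ns/h
\]
uniformly in this range. Together with \eqref{eq:Q}, this shows that $2+T(y/2)\le(1+o(1))(2+T(y))$ uniformly in $y>0$.

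Suppose that $S/b'$ converges after shifts, for some sequence $b'>0$. By (F3), the limiting L\'evy tail is finite and constant, hence zero. Then
\[
(b')^{-2}\int_{y\le b'}y^2\dint\nu\le\sum_{i\geq0}4^{-i}T(2^{-i-1}b')\to0
\]
by dominated convergence, since $T(2^{-i}b')\lesssim2^i$. So the limit is degenerate, which proves (i).

\paragraph{Step 3: the tails for $\alpha>0$.} Now $h\gtrsim p\gtrsim s_0$. Put $u(s)=(\cosh R-\cosh s)/h$. Then $u(s_\tau)\to1$ and $x(s_\tau)\sim h$. Since $-(\log x)'=k+\sinh(s)/(hu)$, \eqref{eq:elast} yields
\[
-\frac{\mathrm d}{\mathrm d\tau}\log f(s_\tau)\sim\frac{1+\mu^2h}{2+\mu^2h}\Big(1+\frac ph\Big)\to\frac1\alpha .
\]
Thus $f(s_\tau)/f(s_0)\to e^{-\tau/\alpha}$.

For $\lambda<1$ we have $f_*=\Phi((1-z)_+x)$, with $z(s)=2\sinh\Delta\,\sinh(s+\Delta)/(hu(s))$. The logarithmic derivative of $\sinh(s+\Delta)$ is $1/k$, and $nk_0^2\to\infty$. So $z(s_\tau)=(1+o(1))z(s_0)$. We may assume that $nz(s_0)$ and $\mu^2h$ converge in $[0,\infty]$. Then \eqref{eq:elast} shows that $f_*(s_\tau)/f(s_\tau)$ has a limit $\gamma\in[0,1]$ that does not depend on $\tau$. For $\lambda=1$, take $\gamma=0$.

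By \eqref{eq:Q}, $T(yf(s_0))\to(1+\gamma^\alpha)y^{-\alpha}$. As $T$ is continuous, for large $d$ there is $b$ with $T(b)=1$, and
\begin{equation}\label{eq:tail}
b\asymp f(s_0),\qquad T(by)\to y^{-\alpha}\quad(y>0).
\end{equation}

Let $\mathcal M(y)=b^{-2}\int_{x\le by}x^2\,\nu(\mathrm dx)$. Discarding the jumps above $by$ and using (F1) gives $\cD\lesssim T(by)+y\,\mathcal M(1)^{-1/2}$ for $y\geq1$. Hence $\mathcal M(1)\to\infty$ implies $\cD\to0$. If $\alpha=2$, then $\mathcal M(1)=\int_0^12y(T(by)-1)\dint y\to\infty$ by Fatou's lemma. This proves (ii).

\paragraph{Step 4: the Gaussian component for $0<\alpha<2$.} Put $\zeta(s)=\mu^2x(s)/2$ and $v_0=\kappa_n^2(2h)^n$. On $(0,R)$ consider
\[
v(s):=f(s)^2w(s)^n=v_0\,u(s)^nG(\zeta(s))^2 .
\]
Both factors $u^n$ and $G(\zeta)^2$ are non-increasing. By \eqref{eq:Q} and \eqref{eq:tail}, $v(s_0)\asymp nk_0b^2$. Fix $\tau>0$. The range $s\le s_\tau$ for $f$ and $f_*$, together with the part of mass $o(1)$, contributes at most $y^2(2e^\tau+o(1))$ to $\mathcal M(y)$.

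Suppose first that $\mu^2h\to0$. Then $p/h\to2/\alpha-1>0$. This forces $h\to0$, since otherwise $\lambda\to1$ and $p\to0$ along a subsequence on which $h\gtrsim1$. So $R\to0$ and $\theta=0$. On $(s_0,R)$ we have $-(\log v)'\geq ns_0/h\gtrsim nk_0$. Therefore $\int_{s_\tau}^Rv\lesssim e^{-c\tau}b^2$, and this also bounds the contribution of $f_*$.

Suppose now that $\mu^2h$ is bounded away from zero. Fix $\bar\zeta>0$ with $\zeta(s_0)\geq2\bar\zeta$, and define $\bar s>s_0$ by $\zeta(\bar s)=\bar\zeta$. For each $\tau$ we eventually have $\bar s>s_\tau$, so $f(\bar s)=o(b)$. On $(s_0,\bar s)$, \eqref{eq:elast} gives $-(\log v)'\gtrsim nk_0$, whence $\int_{s_\tau}^{\bar s}v\lesssim e^{-c\tau}b^2$. Also $G(\zeta(s_0))\geq(\zeta(s_0)/\bar\zeta)^{cn}G(\bar\zeta)$ and $u(s_0)^n=e^{-o(n)}$. Thus, for some $c'>0$,
\begin{equation}\label{eq:small}
v_0\le v_0G(\bar\zeta)^2\lesssim(2+\mu^2h)^{-c'n}\,b^2 .
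\end{equation}
For $\bar s<s<R$, convexity of $G^2$ and $w(s)\geq w(\bar s)\cosh(s-\bar s)$ imply
\[
0\le G(\zeta(s))^2-1\le G(\bar\zeta)^2/\cosh(s-\bar s).
\]
Moreover $0\le1-u(s)^n\le\min\{1,ne^{s-R}\}$ and $\cosh\bar s\le\mu^2h/(2\bar\zeta)$. By \eqref{eq:small},
\[
\int_{\bar s}^Rv(s)\dint s=v_0\big(R+O(\bar s+\log n+G(\bar\zeta)^2)\big)=v_0(R-1)_++o(b^2).
\]
The function $f_*$ vanishes beyond $R-2\Delta\le\log(2+2\mu^2h)$. By \eqref{eq:small} again, its contribution from $s>\bar s$ is $o(b^2)$. Note that \eqref{eq:small} also gives $\theta=0$ if $\log(1+R)=o(d)$.

In both cases, for all fixed $y,\tau>0$,
\[
\theta\le\liminf\mathcal M(y)\le\limsup\mathcal M(y)\le\theta+2y^2e^\tau+Ce^{-c\tau}.
\]
If $\theta=\infty$, Step 3 gives $\cD\to0$. Otherwise let $y\downarrow0$ and then $\tau\to\infty$. Together with \eqref{eq:tail} and (F3), this proves (iii).\qed

\section{Comparison with the Random Energy Model}\label{sec:REM}

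The partition function of the Random Energy Model has Gaussian fluctuations at high temperature, a Gaussian limit of variance $1/2$ at a threshold, and totally skewed stable fluctuations beyond it \cite{BKL}. In the analogy drawn in \cite{KRT}, the role of the stable laws is played by $Z_{d,\lambda}$, whose jumps are bounded. Theorems \ref{thm:cross} and \ref{thm:high} show that the stable laws themselves belong to the hyperbolic model, with every index in $(0,2)$. Their Gaussian convolutions have a geometric source. In Theorem \ref{thm:cross}, the sections with $\mu r\le1$ are comparable to Euclidean balls and produce the Gaussian summand, while the sections with large $\mu r$ produce the stable one. Intermediate variances and coexisting Gaussian and stable components were recently also found for non-Pareto points in growing dimension \cite{BIJM}.

\end{document}
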